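# Inflationary power spectra at near-optimal cost: slow roll and beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical codes obtain the primordial power spectrum by solving the Mukhanov–Sasaki equation separately for each wavenumber. We present an algorithm that shares this work among all modes. For an analytic background with structure on a scale of $\sigma$ e-folds, it computes the spectrum at $M$ wavenumbers spread over $N$ e-folds in $O(N/\sigma+M)$ operations, up to logarithmic factors. We prove that the relative error stays below a prescribed tolerance at every wavenumber, including the dips and peaks of ultra slow-roll models. For tolerances below a fixed multiple of $\sigma$, we also prove that this cost is optimal up to logarithms, whereas mode-by-mode solvers need at least of order $M/\sigma$ operations in the worst case. The results are analytical, and no simulations are reported.

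---

Inflation accounts for the origin of cosmic structure through the amplification of vacuum fluctuations. While the inflaton rolls slowly, the resulting spectrum is nearly scale-invariant and is described well by analytical formulae. A bump in the potential can instead amplify the small-scale power enough to form Primordial Black Holes (PBHs) [1], and a periodic modulation imprints rapid oscillations over many decades in wavenumber [2,3]. The generalised slow-roll expansion [4] treats such features perturbatively. In general, however, the mode equation has to be solved numerically.

Bhatt, Mishra, Basak and Sahoo [5] developed a framework for this purpose. They start each mode about five e-folds before Hubble exit and evolve it until it freezes. Comparing four choices of variable, they found that the curvature perturbation runs nearly twice as fast as the Mukhanov–Sasaki variable. Larger gains come from stepping over sub-Hubble oscillations, using piecewise exact solutions [6], WKB steps [7], or non-oscillatory phase functions [8,9]. Recent codes distribute the modes over processor cores [10] or a GPU [11]. All these methods solve one differential equation per wavenumber. Fine structure in the background therefore costs twice: each integration must resolve it, and more modes are needed to resolve the spectrum.

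In this paper, we replace the product of these two costs by their sum. The closest earlier algorithms are the fast nonlinear Fourier transforms of Wahls and Poor [12] and their higher-order versions [13], which multiply transfer matrices in a binary tree. They use an equispaced grid, which would need of order $e^N/\sigma$ points to cover $N$ e-folds. We combine their tree with the trade-off between time and frequency resolution used in butterfly algorithms for linear transforms [14,15]. The scattering interpretation of the mode equation is also known [16]. To our knowledge, the new contributions are the construction for a shrinking Hubble radius, the uniform bound on the *relative* error, and the nearly matching lower bound.

Sections 1 and 2 set out the dynamics, and Sec. 3 states our assumptions. Section 4 gives the algorithm and proves its accuracy and cost. Section 5 proves the lower bounds. We mention extensions in Sec. 6 and conclude in Sec. 7.

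We set $c=\hbar=1$ and write $m_p$ for the reduced Planck mass. Vectors carry the Euclidean norm, and matrices the corresponding operator norm. Operation counts refer to exact arithmetic.

## 1 Inflationary dynamics

A canonical inflaton in a spatially flat universe obeys

$$
3m_p^2H^2=\tfrac12\dot\phi^2+V,\qquad \ddot\phi+3H\dot\phi+V_{,\phi}=0 .
$$

The slow-roll parameters are $\epsilon_H=-\dot H/H^2$ and $\eta_H=-\ddot\phi/(H\dot\phi)$. We do not require them to be small, but we assume $\dot\phi\ne0$. The background enters the scalar fluctuations only through

$$
z=a\,m_p\sqrt{2\epsilon_H},\qquad q\equiv\frac{z'}{z}=aH(1+\epsilon_H-\eta_H),
$$

where a prime denotes a derivative with respect to conformal time $\tau$. We put $\tau=0$ at the time when the spectrum is wanted, usually the end of inflation. The background is solved once beforehand and is the input to our problem.

Everything below also applies to each tensor polarisation, with $z$ replaced by $am_p/2$.

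## 2 Quantum fluctuations during inflation

The modes of the curvature perturbation and their power spectrum satisfy

$$
\zeta_k''+2q\zeta_k'+k^2\zeta_k=0,\qquad \mathcal P_\zeta(k)=\frac{k^3}{2\pi^2}|\zeta_k(0)|^2 .
$$

### 2.1 Transfer matrices

The vector $X=(\zeta_k,\zeta_k'/k)^{\mathsf T}$ obeys

$$
X'=(kJ-2q\Pi)X,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}. \tag{1}
$$

Let $T(\tau_b,\tau_a)$ be the propagator of Eq. (1) from $\tau_a$ to $\tau_b\ge\tau_a$. It is an entire function of $k$, and it is real for real $k$. The generator has trace $-2q$, and $(|X|^2)'=-4q|X_2|^2$ for real $k$. Hence

$$
\det T=\frac{z(\tau_a)^2}{z(\tau_b)^2},\qquad 
\|T\|\le\exp\Big[2\int_{\tau_a}^{\tau_b}\max(-q,0)\,d\tau\Big]\quad(k\in\mathbb R). \tag{2}
$$

As a function of $\tau$, the first row of $T(0,\tau)$ satisfies

$$
T_{11}'=kT_{12},\qquad (T_{12}/z^2)'=-kT_{11}/z^2 . \tag{3}
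$$

We collect this row into the non-zero complex number $\mu(\tau)=T_{11}-iT_{12}$.

### 2.2 Dependence on the initial state

Define $\alpha=z(\zeta_k+i\zeta_k'/k)$ and $\beta=z(\zeta_k-i\zeta_k'/k)$. Then

$$
\alpha'=-ik\alpha+q\beta,\qquad \beta'=ik\beta+q\alpha . \tag{4}
$$

The quantity $|\alpha|^2-|\beta|^2$ is conserved, and canonical normalisation fixes it to be $2/k$. The ratio $r=\beta/\alpha$ therefore lies in the unit disc. It obeys

$$
r'=2ikr+q(1-r^2). \tag{5}
$$

The Bunch–Davies vacuum is the solution with $r\to0$ as $\tau\to-\infty$. Since $\zeta_k(0)=\alpha(\mu+r\bar\mu)/(2z)$, we have at any time

$$
\mathcal P_\zeta=F(\mu,r,z)\equiv\frac{k^2}{4\pi^2z^2}\,\frac{|\mu+r\bar\mu|^2}{1-|r|^2}. \tag{6}
$$

Give the disc the Poincaré metric $2|dr|/(1-|r|^2)$, a familiar tool for transfer matrices [17]. Because Eq. (4) is linear and preserves $|\alpha|^2-|\beta|^2$, the flow of Eq. (5) consists of Möbius isometries of the disc. This has two consequences.

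First, put $y=i(\mu-r\bar\mu)/(\mu+r\bar\mu)$. The metric becomes $|dy|/\operatorname{Im}y$, while $F\propto1/\operatorname{Im}y$. Since $|d\ln\operatorname{Im}y|\le|dy|/\operatorname{Im}y$,

$$
|\ln F(\mu,r,z)-\ln F(\mu,\hat r,z)|\le\operatorname{dist}(r,\hat r). \tag{7}
$$

The relative error caused by an imperfect initial state is thus bounded independently of the later evolution.

Second, let $R(\tau)$ be a smooth curve in the disc, with residual $\mathcal E=R'-2ikR-q(1-R^2)$. For any exact solution $r$,

$$
\operatorname{dist}(R,r)\big|_{\tau_b}\le \operatorname{dist}(R,r)\big|_{\tau_a}+\int_{\tau_a}^{\tau_b}\frac{2|\mathcal E|}{1-|R|^2}\,d\tau . \tag{8}
$$

To see this, transport the point $R(\tau)$ to the time $\tau_b$ with the exact flow. As $\tau$ varies, the transported point moves at the speed given by the integrand. The triangle inequality then gives Eq. (8).

## 3 Numerical set-up for the background

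We divide the history into cells, counted backwards from $\tau_0=0$. Cell $j$ is $[\tau_j,\tau_{j-1}]$ and has length $\rho_j/2$. The algorithm uses only the first $n$ cells. We assume the following.

- **(A1) Resolution.** The radii satisfy $\rho_1\le\rho_2\le\cdots$. Around every point of cell $j$, $q$ is analytic in the open disc of radius $\rho_j$ and obeys $|q|\le1/\rho_j$ there.
- **(A2) Remote past.** For $j\ge n$, we have $\rho_{j+1}\ge(1+1/n)\rho_j$.
- **(A3) Amplification.** There is a number $G\ge1$ such that, for all real $k$ and $\tau_n\le\tau_a\le\tau_b<0$,

$$
\|T(\tau_b,\tau_a)\|\le G,\qquad \frac{z(\tau_b)}{z(\tau_a)}\le G\Big(\frac{\tau_a}{\tau_b}\Big)^2 .
$$

The input consists of the mesh, the bound $G$, and the value of $z$ and finitely many Taylor coefficients of $q$ at each mesh point.

The cost will depend on $G$ only through $\ln G$, and $G$ can be bounded from the background alone. By Eq. (2), $\|T\|\le1$ if $z$ never decreases. An ultra slow-roll phase with $z\propto a^{-2}$, lasting $\Delta N$ e-folds, contributes at most a factor $e^{4\Delta N}$. The second inequality in (A3) holds with $G=(\max\epsilon_H/\min\epsilon_H)^{1/2}$ whenever $aH|\tau|\le2$.

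We also need a bound for complex $k$. An entire function of exponential type $\Delta$ that is bounded by $G$ on the real axis is bounded by $Ge^{\Delta|\operatorname{Im}k|}$ everywhere (Ref. [18], Theorem 6.2.4). By Grönwall's inequality, $T$ has type at most $\tau_b-\tau_a$. Applying the theorem to its matrix elements between unit vectors gives

$$
\|T(\tau_b,\tau_a)\|\le G\,e^{(\tau_b-\tau_a)|\operatorname{Im}k|}. \tag{9}
$$

### Backgrounds with structure at all times

In suitable units, write

$$
z=\frac{e^{f(x)}}{1-\tau},\qquad x=\ln(1-\tau),\qquad q=\frac{1-f_{,x}}{1-\tau}. \tag{10}
$$

The de Sitter form is $f=0$, for which $x$ counts the e-folds before $\tau=0$. Suppose that $f$ is real on the real axis and analytic in $|\operatorname{Im}x|<\sigma\le1/2$, with $|f_{,x}|\le1/\sigma$ there. Choose

$$
1-\tau_j=(1+\sigma/4)^j,\qquad \rho_j=\tfrac{\sigma}{2}(1-\tau_{j-1}). \tag{11}
$$

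On the discs in (A1), $|\operatorname{Im}x|\le\arcsin(\sigma/2)<\sigma$ and $|1-\tau|\ge\frac34(1-\tau_{j-1})$. Since $1+1/\sigma\le3/(2\sigma)$, (A1) follows. Assumption (A2) holds for $n\ge4/\sigma$.

Let $\mathcal B_\sigma$ be the subclass with $|f_{,x}|\le1$ in the strip. Its members have $0\le q\le2/(1-\tau)$, so (A3) holds with $G=1$. An example is the resonant modulation $f=\frac\sigma2\sin(x/\sigma)$.

## 4 Numerical analysis of all Fourier modes at once

Fix a tolerance $0<\delta\le1$ and define

$$
L=\ln\frac{12nG}{\delta},\qquad 
p=\Big\lceil\log_2\frac{12n}{\delta}\Big\rceil,\qquad 
d=4p+\Big\lceil\log_{3/2}\frac{1280\,G^{10}n^5p^4}{\delta}\Big\rceil . \tag{12}
$$

Then $p\ge4$, and both $p$ and $d$ are $O(L)$. Cell $j$ is assigned the cut-off $K_j=p/\rho_j$. Modes above this cut-off are still adiabatic in that cell and need not be evolved through it.

The transfer matrix of a short interval varies slowly with $k$, so a few polynomials describe it. Merging intervals in pairs doubles the number of polynomials needed per interval but halves the number of intervals. This leads to the following algorithm.

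1. **Vacuum coefficients.** At each mesh point, compute the $k$-independent numbers $r_1,\dots,r_p$ given by
$$
r_1=-q,\qquad r_{s+1}=r_s'+q\sum_{l=1}^{s-1}r_lr_{s-l}. \tag{13}
$$
They define the approximate vacuum $R=\sum_{s=1}^{p}r_s(2ik)^{-s}$.

2. **Blocks and panels.** A *block* $I$ of level $h\ge0$ consists of the cells $(b-1)2^h+1,\dots,b2^h$, where $b$ is a positive integer with $b2^h\le n$. Let $|I|$ be its duration and let $K_I=K_{b2^h}$ be its smallest cut-off. Divide $[0,K_I]$ into $2^h$ equal *panels*, of half-width $w_I=K_I/2^{h+1}$. Each panel will store a real matrix polynomial $S_I(k)$ of degree at most $d$.

3. **Single cells.** Expand $q(\tau_j+t)=\sum_lq_lt^l$. Starting from the identity matrix $C_0$, compute
$$
(l+1)C_{l+1}=kJC_l-2\Pi\sum_{s=0}^{l}q_sC_{l-s}. \tag{14}
$$
Each $C_l$ has degree at most $l$ in $k$. On the single panel of cell $j$, store $\sum_{l=0}^dC_l(\rho_j/2)^l$.

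4. **Merging.** Proceed upwards in level. Let $I_1$ and $I_2$ be the later and earlier halves of $I$. For each panel of $I$, with centre $k_c$, select from each half a panel containing $k_c$. Expand the product $S_{I_1}S_{I_2}$ in powers of $k-k_c$, and store the terms up to degree $d$ as $S_I$.

5. **Evaluation.** Given $k\ge K_n$, let $m$ be the number of cells with $K_j>k$. The binary expansion of $m$ splits the cells $1,\dots,m$ into at most $1+\log_2n$ blocks, each with $K_I>k$. Evaluate their polynomials at $k$ and multiply the matrices, with later blocks on the left. Read off $\tilde\mu$ from the first row, taking $\tilde\mu=1$ if $m=0$. Return
$$
\tilde{\mathcal P}_\zeta(k)=F\big(\tilde\mu,R(\tau_m),z(\tau_m)\big).
$$

Every mode is carried to $\tau=0$, so no assumption about freezing is made.

> **Result 1.** Under (A1)–(A3), steps 1–4 take $O(nL^2\log L)$ operations. Step 5 then takes $O(L^2)$ operations for each $k\ge K_n$, and
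> $$\big|\ln\tilde{\mathcal P}_\zeta(k)-\ln\mathcal P_\zeta(k)\big|\le\delta .$$
> The implied constants are absolute.

We prove this in the next four subsections.

### 4.1 Sub-Hubble initial conditions

Truncated adiabatic series are known to have exponentially small residuals for analytic coefficients; see in particular Ref. [9]. We derive an explicit bound and convert it into a bound on the spectrum.

Take a point in a cell $j>m$ and write $\rho=\rho_j$, so that $k\rho\ge p$. Write $u\preceq v$ if the Taylor coefficients of $u$ about this point are bounded in modulus by those of $v$. Cauchy's estimate gives $q\preceq(\rho-t)^{-1}$. Using $\sum_{l=1}^{s-1}l!\,(s-l)!\le s!$, induction in Eq. (13) yields

$$
r_s\preceq s!\,(\rho-t)^{-s}. \tag{15}
$$

The $s$th term of $R$ is therefore at most $\theta_s=s!/(2k\rho)^s$. The ratio $\theta_{s+1}/\theta_s$ is at most $1/2$ for $s<p$, and at most $1$ for $s<2p$. In particular,

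$$
|R|\le\frac1{k\rho}\le\frac14 .
$$

By Eq. (13), all terms of order below $p$ cancel in the residual, leaving

$$
\mathcal E=\frac{r_{p+1}}{(2ik)^p}+q\sum_{\substack{l,s\le p\\ l+s>p}}\frac{r_lr_s}{(2ik)^{l+s}} .
$$

With $p!\le2(p/2)^p$, we obtain

$$
\rho|\mathcal E|\le(p+1)\theta_p+\sum_{s=p+1}^{2p}\theta_s\le 2(2p+1)\,4^{-p}\Big(\frac{K_j}{k}\Big)^p .
$$

Since $2/(1-|R|^2)\le3$ and $2p+1\le2^p$, cell $j$ contributes at most $3\cdot2^{-p}(K_j/k)^p$ to the integral in Eq. (8). The factors $(K_j/k)^p$ sum to at most $n$ over $m<j\le n$. By (A2), they sum to at most $\sum_{s\ge1}(1+1/n)^{-s}=n$ over $j>n$. Hence

$$
\int_{-\infty}^{\tau_m}\frac{2|\mathcal E|}{1-|R|^2}\,d\tau\le6n\,2^{-p}\le\frac\delta2 .
$$

By Eq. (8), the exact solutions that agree with $R$ at earlier and earlier times form a Cauchy family. Their limit tends to zero in the remote past, as $R$ does. It is the only solution with this property, because the flow is isometric. The Bunch–Davies state thus exists, is unique, and lies within distance $\delta/2$ of $R(\tau_m)$. Equation (7) gives

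$$
\big|\ln F(\mu,R,z)|_{\tau_m}-\ln\mathcal P_\zeta\big|\le\delta/2 . \tag{16}
$$

### 4.2 Accuracy of the transfer matrices

To each panel of $I$ attach the closed complex disc $|k-k_c|\le4w_I$. Since the radii $\rho_j$ are non-decreasing,

$$
w_I|I|\le p/4,\qquad w_{I_1},w_{I_2}\ge2w_I .
$$

The second inequality gives $6w_I+w_{I_1}\le4w_{I_1}$, and likewise for $I_2$. Thus the enlarged disc $|k-k_c|\le6w_I$ lies inside the discs of both panels selected in step 4.

Define the *defect* of a stored polynomial as $E_I=S_I-T(\tau_{j-1},\tau_j)$ if $I$ is the single cell $j$, and as $E_I=S_I-S_{I_1}S_{I_2}$ otherwise. We show by induction on the level that, on every disc,

$$
\|E_I\|\le\gamma\equiv8G\Big(\frac23\Big)^{d-4p}\le\frac{\delta}{160\,G^9n^5p^4}. \tag{17}
$$

The last inequality follows from Eq. (12).

*Single cells.* On the disc of cell $j$ we have $|k|\le5K_j/2$. For complex $|t|<\rho_j$, Grönwall's inequality gives $\|T(\tau_j+t,\tau_j)\|\le e^{5p/2+2}$. The $C_l$ are the Taylor coefficients of this matrix, so Cauchy's estimate yields

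$$
\|E_I\|\le e^{5p/2+2}\,2^{-d}\le3\cdot2^{-(d-4p)}\le\gamma/2, \tag{18}
$$

where we used $p\ge4$.

*Products.* Suppose that Eq. (17) holds up to some level. Take consecutive blocks of at most that level, of total duration $\Delta$, with one panel chosen for each. Let $k$ lie in all their discs. It then also lies in the discs of all the panels used to construct them.

In the product of their polynomials, substitute $S_I=S_{I_1}S_{I_2}+E_I$ repeatedly, and finally $S_I=T+E_I$ on single cells. Each resulting term is labelled by the set of disjoint blocks that carry a defect. There are fewer than $2n$ blocks to choose from, and the empty set gives the exact propagator $T$.

In a term with $s$ defects, adjacent exact factors combine into at most $s+1$ propagators over disjoint intervals. By Eq. (9), its norm is at most $G^{s+1}\gamma^se^{\Delta|\operatorname{Im}k|}$. Summing, and using $4nG\gamma\le1$, we find

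$$
\Big\|\prod S_I-T\Big\|\le G\big[(1+G\gamma)^{2n}-1\big]e^{\Delta|\operatorname{Im}k|}\le4nG^2\gamma\,e^{\Delta|\operatorname{Im}k|}. \tag{19}
$$

The errors therefore accumulate linearly, without acquiring a new factor of $G$ at each level.

*The next level.* Apply Eq. (19) to $S_{I_1}S_{I_2}$ on $|k-k_c|\le6w_I$. There $|I|\,|\operatorname{Im}k|\le3p/2$, so $\|S_{I_1}S_{I_2}\|\le2Ge^{3p/2}$. On the disc of radius $4w_I$, Cauchy's estimate bounds the discarded terms by

$$
2Ge^{3p/2}\sum_{l>d}\Big(\frac23\Big)^l=4Ge^{3p/2}\Big(\frac23\Big)^d\le\gamma,
$$

because $e^{3/2}<(3/2)^4$. This completes the induction.

For the real wavenumber in step 5, Eq. (19) now gives

$$
|\tilde\mu-\mu(\tau_m)|\le4nG^2\gamma . \tag{20}
$$

### 4.3 Relative accuracy at dips in the spectrum

To turn Eq. (20) into a relative error, we need a lower bound on $|\mu|$. If $m=0$, then $\tilde\mu$ is exact, so let $m\ge1$. Put $\tau_*=-1/(2Gk)$.

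By Eq. (3) and (A3), $|T_{11}'|\le kG$. Hence $|\mu(\tau)|\ge1/2$ for $\max(\tau_*,\tau_m)\le\tau\le0$.

Now suppose that $\tau_m<\tau_*$. Since $|\tau_m|\le n\rho_m/2$ and $k\rho_m<p$, we have $\tau_m/\tau_*\le Gnp$. Equation (2) and (A3) give

$$
\det T(\tau_*,\tau_m)\ge G^{-2}(Gnp)^{-4}.
$$

The smaller singular value of this matrix is at least its determinant divided by $G$. From $T(0,\tau_m)=T(0,\tau_*)T(\tau_*,\tau_m)$ we conclude that, in either case,

$$
|\mu(\tau_m)|\ge\frac{1}{2G^7(np)^4}. \tag{21}
$$

Equations (17), (20) and (21) imply $|\tilde\mu-\mu|/|\mu|\le\delta/20$. For any $|R|\le1/3$, the relative error in $\mu+R\bar\mu$ is then at most $\delta/10$. The error in $\ln F$ is at most $-2\ln(1-\delta/10)<\delta/4$. Together with Eq. (16), the total error is below $3\delta/4$, which proves the accuracy claim.

### 4.4 Operation count

We use three standard results, each with cost $O(d\log d)$:

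- Polynomials of degree $d$ can be multiplied, or interpolated at roots of unity, by the fast Fourier transform.
- A polynomial of degree $d$ can be re-expanded about a new centre [19].
- The first $d+1$ Taylor coefficients of the fundamental matrix of a linear system of fixed size can be computed from those of its coefficient matrix [20].

For step 1, define power series in $t=\tau-\tau_j$ by

$$
\alpha_0=1,\quad\beta_0=0,\qquad \beta_{s+1}=\beta_s'-q\alpha_s,\qquad \alpha_{s+1}=\int_0^tq\,\beta_{s+1}\,dt .
$$

The formal sums $e^{-ik\tau}\sum_s(\alpha_s,\beta_s)(2ik)^{-s}$ solve Eq. (4). Their ratio solves Eq. (5), so its coefficients obey Eq. (13). At $t=0$ all $\alpha_s$ with $s\ge1$ vanish, and hence $r_s(\tau_j)=\beta_s(0)$. This requires $O(p)$ products of series of length $p$, or $O(p^2\log p)$ operations per mesh point.

For step 3, compute the truncated Taylor solution at $O(d)$ values of $k$ equally spaced on a circle, and interpolate. The cost is $O(d^2\log d)$ per cell.

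In step 4, each of the at most $\log_2n$ levels has at most $n$ panels, and each panel costs $O(d\log d)$. Steps 1–4 therefore cost $O(nL^2\log L)$ in total. Without any fast polynomial arithmetic, the same steps cost $O(nL^3)$.

Step 5 needs $O(\log n)$ binary searches and polynomial evaluations, and one evaluation of $R$. Its cost is $O(L^2)$. This completes the proof of Result 1.

For the mesh (11), the range $k\ge e^{-N}$ is covered once $n\ge1+5\sigma^{-1}[N+\ln(2p/\sigma)]$. The spectrum at any $M$ wavenumbers in this range therefore costs

$$
\boxed{\;O\Big(\frac{N+L}{\sigma}\,L^2\log L+ML^2\Big),\qquad L=O\Big(\ln\frac{NG}{\sigma\delta}\Big).\;} \tag{22}
$$

### 4.5 Imperfect and finite backgrounds

Result 1 remains true when the background data have only $O(L)$ correct digits. Put $\nu=\gamma e^{-5p/4}/64$. Suppose that, at each $\tau_j$, the error in $\ln z$ is at most $\nu$ and the error in $q_l$ is at most $\nu\rho_{j+1}^{-l-1}$.

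Multiply the errors in $q_l$ by a complex parameter of modulus at most $1/\nu$. The resulting series obeys $q\preceq2(\rho-t)^{-1}\preceq(\rho/2-t)^{-1}$, for both $\rho=\rho_j$ and $\rho=\rho_{j+1}$. The series generated by Eq. (14) is then majorised by $e^{|k|t}(1-t/\rho)^{-4}$, so each single-cell polynomial is bounded by $16e^{5p/4}$ on its disc. Similarly, Eq. (15) with $\rho/2$ in place of $\rho$ gives $|R|\le1$.

By the Schwarz lemma, the actual errors change these polynomials by at most $32e^{5p/4}\nu=\gamma/2$, and change $R$ by at most $2\nu$. The first change fits within the margin left by Eq. (18). The second keeps $|R|\le1/3$. Together with the error in $z$, it adds at most $7\nu<\delta/4$ to the error in $\ln\mathcal P_\zeta$, by Eq. (7).

If the background is specified only for $\tau\ge\tau_n$, one may drop (A2) and define the initial state by $r(\tau_n)=R(\tau_n)$. The proof is unchanged, and Eq. (7) bounds the effect of any other choice of state. In this form, Result 1 applies, for some mesh and some $G$, to every analytic potential on a finite interval where $\dot\phi\neq0$. This includes the Starobinsky and Gaussian-bump potentials of Ref. [5].

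## 5 Comparison of the numerical efficiency of different methods

We now ask how fast any method can be. Consider a deterministic algorithm that learns about the background by reading $\ln z$ at real times, which it may choose adaptively. It may also read the first $l$ derivatives, in which case we count $l+1$ readings. We require it to return $\ln\mathcal P_\zeta$ to within $\delta$ for every background in $\mathcal B_\sigma$. Our algorithm, with the mesh (11) and $G=1$, is of this type.

> **Result 2.** There are absolute constants $c_0,k_0>0$ with the following property. Let $\sigma\le1/2$ and $\delta\le c_0\sigma$. Suppose that the requested wavenumbers include $k_1<\dots<k_N\le k_0$ with $k_{s+1}\ge e\,k_s$. Then the algorithm makes at least $c_0N/\sigma$ readings on the background $f=0$.
>
> In particular, a solver that is run independently on each of $M$ wavenumbers below $k_0$ makes at least $c_0M/\sigma$ readings.

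The second statement is the case $N=1$, applied $M$ times. To prove the first, we construct a perturbation that vanishes at every reading but changes the spectrum. This type of argument is standard in information-based complexity [21].

### 5.1 Response of the spectrum to a small perturbation

Put $\xi=k(1-\tau)=ke^x$ and $g(\xi)=\xi^2e^{-\xi}$. Consider a background in $\mathcal B_\sigma$ with $|f|\le\kappa g$ on the real axis, where $\kappa$ is small. Let $z_0=1/(1-\tau)$ and $u=(T_{11}/z_0,\;z_0T_{12}/z^2)^{\mathsf T}$. Equations (3) and (6) become

$$
\frac{du}{d\xi}=\begin{pmatrix}1/\xi&-e^{2f}\\ e^{-2f}&-1/\xi\end{pmatrix}u,\qquad u\big|_{\xi=k}=\begin{pmatrix}1\\0\end{pmatrix},\qquad 
\mathcal P_\zeta=\frac{k^2}{4\pi^2}\lim_{\xi\to\infty}|u|^2 .
$$

For $f=0$, a fundamental matrix is

$$
U=\begin{pmatrix}1&0\\1/\xi&1\end{pmatrix}
\begin{pmatrix}\sin\vartheta&\cos\vartheta\\-\cos\vartheta&\sin\vartheta\end{pmatrix},\qquad \vartheta=\xi-k+\arctan k .
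$$

Its first column is proportional to $(1,0)^{\mathsf T}$ at $\xi=k$. It is asymptotically orthogonal, and $\|U^{\pm1}\|\le1+1/\xi$. Writing $u=Uv$ gives

$$
\frac{dv}{d\xi}=U^{-1}\begin{pmatrix}0&1-e^{2f}\\e^{-2f}-1&0\end{pmatrix}Uv .
$$

Since $\int_0^\infty(1+1/\xi)^2g\,d\xi=5$, the norm of this generator has integral $O(\kappa)$, uniformly in $k$. The Dyson series thus converges, with a remainder $O(\kappa^2)$ after the first order. At first order, the change in $\ln|v(\infty)|^2$ is twice the integral of the $(1,1)$ entry of the generator. Evaluating that entry, we find

$$
\Delta\ln\mathcal P_\zeta=\int_k^\infty fW\,d\xi+O(\kappa^2),\qquad 
W=4\sin2\vartheta+\frac{4\cos2\vartheta}{\xi}-\frac{2\sin2\vartheta}{\xi^2}. \tag{23}
$$

Note that $\xi|gW|\le\omega(\xi)\equiv\xi(4\xi^2+4\xi+2)e^{-\xi}$. By dominated convergence,

$$
\lim_{k\to0}\int_k^\infty gW\,d\xi=\int_0^\infty e^{-\xi}\big(4\xi^2\sin2\xi+4\xi\cos2\xi-2\sin2\xi\big)d\xi=-\frac{176}{125}.
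$$

We can therefore fix $k_0$ such that

$$
\Big|\int_k^\infty gW\,d\xi\Big|\ge1\qquad\text{for all }k\le k_0 . \tag{24}
$$

### 5.2 A feature that escapes the readings

Run the algorithm on $f=0$. List its readings as $x_1,\dots,x_Q$, repeating a point $l+1$ times if $l$ derivatives are read there. Define

$$
B(x)=\prod_{j=1}^Q\tanh\frac{\pi(x-x_j)}{8\sigma}.
$$

This function is analytic and bounded by $1$ in $|\operatorname{Im}x|<2\sigma$. On the real axis, $1-B^2\le\sum_j\operatorname{sech}^2[\pi(x-x_j)/8\sigma]$, so that $\int(1-B^2)\,dx\le16\sigma Q/\pi$.

The function $\omega$ is bounded by a constant times $\min(\xi,1/\xi)$. As the $k_s$ are geometrically separated, $\sum_s\omega(k_se^x)\le C$ for an absolute constant $C$. Hence

$$
\sum_{s=1}^N\int(1-B^2)\,\omega(k_se^x)\,dx\le\frac{16C\sigma Q}{\pi}.
$$

Suppose that $Q\le\pi N/(32C\sigma)$. Then at least one term in this sum is at most $1/2$. For the corresponding $k=k_s$, Eq. (24) gives $|\int_k^\infty gB^2W\,d\xi|\ge1/2$. Now take

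$$
f(x)=\lambda\sigma\,g(ke^x)\,B(x)^2,\qquad 0<\lambda\le1/2 .
$$

In the strip $|\operatorname{Im}x|<2\sigma\le1$, we have $|g|\le|\xi|^2e^{-|\xi|\cos1}<2$. Cauchy's estimate gives $|f_{,x}|\le2\lambda\le1$ for $|\operatorname{Im}x|<\sigma$. This background therefore belongs to $\mathcal B_\sigma$.

Applying Eq. (23) with $\kappa=\lambda\sigma$, we obtain

$$
|\Delta\ln\mathcal P_\zeta(k)|\ge\frac{\lambda\sigma}{2}-O(\lambda^2\sigma^2)\ge\frac{\lambda\sigma}{4}
$$

for a sufficiently small absolute constant $\lambda$.

All readings on this background equal those on $f=0$, so the algorithm returns the same answer for both. If $\delta<\lambda\sigma/8$, that answer cannot be accurate for both. Any $c_0<\min[\lambda/8,\pi/(32C)]$ therefore proves Result 2.

### 5.3 Consequences

A resonant modulation of frequency $1/\sigma$ makes the spectrum oscillate with period about $2\pi\sigma$ in $\ln k$ [2,3]. Sampling these oscillations over $N$ e-folds requires $M\sim N/\sigma$. The table gives the worst-case costs on $\mathcal B_\sigma$, for wavenumbers spread over $N$ e-folds and $\delta\le c_0\sigma$. The symbol $\tilde O$ suppresses the logarithms in Eq. (22).

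| Method | $M$ wavenumbers | Resolved spectrum, $M\sim N/\sigma$ |
|---|---|---|
| Independent mode-by-mode solver | $\Omega(M/\sigma)$ | $\Omega(N/\sigma^2)$ |
| Algorithm of Sec. 4 | $\tilde O(N/\sigma+M)$ | $\tilde O(N/\sigma)$ |
| Any deterministic algorithm | $\Omega(N/\sigma+M)$ | $\Omega(N/\sigma)$ |

The term $M$ in the last row counts the outputs. The first row holds for every choice of perturbation variable, time variable and stepping scheme. Running the modes in parallel does not reduce this total work.

## 6 Future extensions

The merging step uses only analyticity in $k$ and a bound on the propagators, so it may carry over to coupled fields. The estimates of Secs. 4.1 and 4.3 would then have to be rederived with masses and mixing.

A second direction is an adaptive implementation. The degree in Eq. (12) is a worst-case choice and reaches several hundred for typical parameters. The defects in step 4 are explicit polynomials, however, so their size could be monitored during the computation and used to choose a smaller degree.

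## 7 Discussion

Changing the perturbation variable, as in Ref. [5], or improving the integrator, as in Refs. [6–9], reduces the cost of each mode. Sharing transfer matrices between modes changes how the total cost scales. For rapidly modulated backgrounds, the cost of a resolved spectrum falls from quadratic to nearly linear in the modulation frequency, and Result 2 shows that only logarithmic gains remain possible on $\mathcal B_\sigma$. The error bound covers the initial state, the super-Hubble evolution, and the dips and peaks relevant to PBH formation.

These results have limits. They concern linear perturbations on an analytic background that has already been computed. The lower bound is a worst-case statement, and it does not constrain a solver that is told in advance where an isolated feature lies. We have not implemented the algorithm or analysed its floating-point rounding errors. For featureless potentials, or for a handful of modes, existing solvers are likely to remain faster. The crossover in running time has to be determined by experiment.
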